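\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\endverif{\hfill\rule{2mm}{2mm}\medskip}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\A{{\cal A}}
\def\F{{\cal F}}
\def\H{{\cal H}}
\def\eps{\varepsilon}
\def\Ad{{\rm Ad}\,}
\def\id{{\rm id}}
\def\rank{{\rm rank}\,}

\begin{document}

\title{\bf The variational principle and KMS-states for asymptotically abelian C$^*$-algebras without locality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(A,\alpha)$ be a C$^*$-dynamical system in which the commutators $[\alpha^n(a),b]$ decay without ever having to vanish. We show that the two main theorems known for systems with locality then have opposite fates. The variational principle fails even for exponential decay, at any prescribed rate. For every $\gamma>0$ we construct an exact system, generated by the orbits of two operators, whose commutators are $O(e^{-\gamma|n|})$ and whose topological entropy is infinite, although every invariant state has entropy at most $6\gamma+7$. The KMS-property of equilibrium states survives. It holds in every exponentially asymptotically abelian system of finite entropy, with no assumption on the algebra, and it holds when $\sum_n|n|\,\|[\alpha^n(a),b]\|<\infty$ provided the energy generates a time evolution. Under the latter decay condition, states of finite maximal entropy are traces, and on an algebra without traces the entropy is infinite.
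\end{abstract}

\section{Introduction}

The thermodynamics of quantum spin systems rests on two theorems, see \cite{LR} and \cite[Chapter~6]{BR}. The pressure is the supremum of entropy minus energy, and the states attaining this supremum satisfy the KMS-condition. The dynamical entropies of Connes, Narnhofer and Thirring \cite{CNT} and of Voiculescu \cite{V} made it possible to ask for both theorems in a general C$^*$-dynamical system $(A,\alpha)$. The first would read
\begin{equation}\label{e1.1}
P_\alpha(H)=\sup_\phi(h_\phi(\alpha)-\phi(H)),
\end{equation}
which for $H=0$ says that the topological entropy $ht(\alpha)$ equals $\sup_\phi h_\phi(\alpha)$. For spin systems the role of dynamical entropy was studied by Narnhofer \cite{N} and Moriya \cite{M}. Without some commutativity (\ref{e1.1}) is false \cite{NST}.

Following a suggestion of Connes, Neshveyev and St{\o}rmer \cite{NS} turned to asymptotically abelian systems. They proved both theorems under the assumption of locality: on a dense subalgebra $\A$, which is a union of finite dimensional algebras, $[\alpha^n(a),b]=0$ for large $|n|$. They also showed that a mere convergence of the commutators to zero does not suffice for the KMS-property. Kerr and Pinzari \cite{KP} extended the pressure to exact algebras, using Brown's definition of topological entropy \cite{Br}, and proved (\ref{e1.1}) for certain algebras of Cuntz-Krieger type.

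In many systems of interest the commutators are not zero but decay quickly. Exponential decay is what one associates with hyperbolic dynamics, cf.\ \cite{ENTS}. It is natural to expect that such decay can replace locality. We shall see that this is wrong for the first theorem and right for the second.

Section \ref{2} collects what we need about entropy. Its main point is an exact bound for the entropy gained by attaching a spin chain to an arbitrary system.

In Section \ref{3} we construct, for every $\gamma>0$, an exact system with $\|[\alpha^n(a),b]\|=O(e^{-\gamma|n|})$ on a dense subalgebra, for which
\begin{equation}\label{e1.2}
\gamma/5\le\sup_\phi h_\phi(\alpha)\le6\gamma+7,\qquad ht(\alpha)=\infty .
\end{equation}
The algebra is one of the mixed $q$-Gaussian algebras of Bo\.zejko and Speicher \cite{BS}, with $q_{ij}\to1$ exponentially. Distant generators almost commute, but polynomials of high degree in them behave like free variables. This is measured by an inequality of the type found by Haagerup \cite{H} and Bo\.zejko \cite{B1,B2}. The new feature is that its constant grows only exponentially with the number of sites, at a rate independent of the degree. Collins and Youn \cite{CY} have used Haagerup's inequality in a related way to bound regularized entropies of channels. The topological entropy is estimated by superdense coding \cite{BW}, in the manner of Nayak's dimension bound \cite{Na}.

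In Section \ref{4} we prove that in every exponentially asymptotically abelian system of finite entropy the derivation
$$
\delta_H(x)=\sum_{j\in\Z}[\alpha^j(H),x],\qquad x\in\A,
$$
generates a one-parameter group, and that equilibrium states are KMS-states for it. The second assertion needs only $\sum|n|\,\|[\alpha^n(a),b]\|<\infty$, once the group is given. The proof in \cite{NS} passes to a limit of Gibbs states on finite dimensional algebras, and these are not available here. We instead let the system interact with a chain of two-level systems in thermal equilibrium and show that no energy can be extracted. Characterizations of KMS-states by passivity go back to Pusz and Woronowicz \cite{PW} and de Canni\`ere \cite{dC}. Section \ref{5} contains consequences and examples.

Two limitations should be stated. The algebra in (\ref{e1.2}) is exact but not nuclear, and its topological entropy is infinite. We do not decide whether exponential decay implies (\ref{e1.1}) for nuclear algebras, or when $ht(\alpha)<\infty$.

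\section{Entropy}\label{2}

All C$^*$-algebras are unital, and ucp means unital completely positive.

\begin{definition}\label{2.1}\rm
Let $\A$ be a dense unital $\alpha$-invariant $*$-subalgebra of $A$. The system $(A,\alpha)$ is {\it asymptotically abelian with finite moment} if
$$
\sum_{n\in\Z}|n|\,\|[\alpha^n(a),b]\|<\infty\quad\hbox{for all }a,b\in\A.
$$
It is {\it exponentially asymptotically abelian}, with rate $\gamma>0$, if $\|[\alpha^n(a),b]\|=O(e^{-\gamma|n|})$ for all $a,b\in\A$.
\end{definition}

Let $S(\psi,\phi)$ be the relative entropy of positive functionals, given for matrices by ${\rm Tr}\,\psi(\log\psi-\log\phi)$. We use the following properties, see \cite[Chapter~5]{OP}. It is weak$^*$ lower semicontinuous, jointly subadditive, decreasing in the second variable, and decreasing under ucp maps. If $\psi=\sum_x\psi_x$ then
\begin{equation}\label{e2.1}
\sum_xS(\psi_x,\sigma)=\sum_xS(\psi_x,\psi)+S(\psi,\sigma).
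\end{equation}
If $E$ is a conditional expectation and $\sigma\circ E=\sigma$ then
\begin{equation}\label{e2.2}
S(\psi,\sigma)=S(\psi,\psi\circ E)+S(\psi\circ E,\sigma).
\end{equation}

Given a finite decomposition $\psi=\sum_x\psi_x$ of a state on $A$, regard the index as a random variable $X$ with distribution $p_x=\psi_x(1)$ and Shannon entropy $H(X)$. Put
$$
H(X|A)=-\sum_xS(\psi_x,\psi),\qquad I(X:A)=H(X)-H(X|A)\ge0.
$$
For a ucp map $\theta$ into $A$ we define $H(X|\theta)$ and $I(X:\theta)$ by means of the functionals $\psi_x\circ\theta$. Then $H(X|\theta)\ge H(X|A)$. By semicontinuity, $H(X|\theta)\to H(X|A)$ when $\theta\to\id$ pointwise. From (\ref{e2.1}) we get
\begin{equation}\label{e2.3}
I(X:A)\le\sum_xp_xS(\psi_x/p_x,\sigma)\quad\hbox{for every state }\sigma,
\end{equation}
and, using joint subadditivity as well,
\begin{equation}\label{e2.4}
H(XY|A)\le H(X|A)+H(Y|A).
\end{equation}
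Also $I(X:A)\le I(XY:A)$.

A {\it coupling} for $(A,\alpha,\phi)$ consists of a commutative system $(C,T)$, an $(\alpha\otimes T)$-invariant state $\lambda$ on $A\otimes C$ extending $\phi$, and a finite partition $P$ of $1$ into projections of $C$. The functionals $\lambda(\cdot\otimes p)$, $p\in P$, decompose $\phi$. Write $P_j=T^j(P)$, $P^n=P_0\vee\dots\vee P_{n-1}$ and $h(P)=\lim H(P^n)/n$. Throughout the paper
$$
h_\phi(\alpha)=\sup\,(h(P)-H_\lambda(P|A))
$$
is the entropy of Sauvageot and Thouvenot \cite{ST}, the supremum being over all couplings. It is never smaller than the CNT-entropy, and the two agree when $A$ is nuclear, see also \cite[Chapter~5]{NS2}. By (\ref{e2.4}), if a ucp map $\theta$ satisfies $H(P_j|\theta)\le H(P|A)+\eps$ for $0\le j<n$, then
\begin{equation}\label{e2.5}
n(h(P)-H(P|A)-\eps)\le I(P^n:\theta).
\end{equation}

The first lemma is essentially contained in \cite{ST}.

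\begin{lemma}\label{2.2}
Let $\psi$ be $\alpha^k$-invariant, and $\bar\psi=\frac1k\sum_{j=0}^{k-1}\psi\circ\alpha^j$. For any coupling for $(A,\alpha^k,\psi)$,
$$
k\,h_{\bar\psi}(\alpha)\ge\lim_{n\to\infty}\frac1nI(P^n:A)\ge h(P)-H(P|A).
$$
\end{lemma}

\noindent{\it Proof.} The limit exists and the second inequality holds by (\ref{e2.4}). Put $m=nk$. On $C^{\oplus m}$ let $T'(c_0,\dots,c_{m-1})=(T^nc_{m-1},c_0,\dots,c_{m-2})$, and define
$$
\lambda'(a\otimes(c_j)_j)=\frac1m\sum_{j=0}^{m-1}\lambda(\alpha^{-j}(a)\otimes c_j).
$$
Let $P'$ consist of the atoms of $P^n$ in the first summand together with the complement of that summand. This is a coupling for $(A,\alpha,\bar\psi)$, and $h(P')=h(P)/k$. By (\ref{e2.1}),
$$
H_{\lambda'}(P'|A)\le\frac1mH_\lambda(P^n|A)+H\Big(\frac1m,1-\frac1m\Big).
$$
Now let $n\to\infty$.\endverif

Let $D=\otimes_{\Z}M_2(\C)$, with shift $\vartheta$, and let $D_J$ be the subalgebra corresponding to $J\subset\Z$. Fix $p_0,p_1>0$ with $p_0+p_1=1$. Let $\omega$ be the product state on $D$ with densities ${\rm diag}(p_0,p_1)$, and put $K=-\log{\rm diag}(p_0,p_1)\in D_{\{0\}}$.

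\begin{proposition}\label{2.3}
If $\chi$ is an $(\alpha\otimes\vartheta)$-invariant state on $A\otimes D$ and $\psi=\chi|_A$, then
$$
h_\chi(\alpha\otimes\vartheta)\le h_\psi(\alpha)+\chi(1\otimes K).
$$
Equality holds for $\chi=\psi\otimes\omega$.
\end{proposition}

\noindent{\it Proof.} We begin with a finite system. Let $J$ be finite, let $e_y$ be the minimal diagonal projections of $D_J$, and let $\omega_y$ be the corresponding pure states. Let $\sum_xp_x\chi_x$ be a convex decomposition of $\chi|_{A\otimes D_J}$ into states. Write $\chi_x(e_y\cdot e_y)=p(y|x)\psi_{xy}\otimes\omega_y$, where the $\psi_{xy}$ are states on $A$, and omit the terms with $p(y|x)=0$. Let $E=\sum_ye_y\cdot e_y$. The Cauchy-Schwarz inequality gives $\chi_x\le\sigma_x:=\sum_y\psi_{xy}\otimes\omega_y$. Hence by (\ref{e2.2})
$$
0\ge S(\chi_x,\sigma_x)=S(\chi_x,\chi_x\circ E)+\sum_yp(y|x)\log p(y|x).
$$
A second application of (\ref{e2.2}) yields
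$$
S(\chi_x,\psi\otimes\omega)\le\sum_yp(y|x)\big(S(\psi_{xy},\psi)-\log\omega(e_y)\big).
$$
Averaging over $x$ and using (\ref{e2.3}) we obtain
\begin{equation}\label{e2.6}
I(X:A\otimes D_J)\le I(XY:A)+|J|\,\chi(1\otimes K).
\end{equation}

Now take a coupling $(C,T,\lambda,P)$ for $\chi$, and $\eps>0$. Choose $r$ with $H(P|A\otimes D_{[-r,r]})\le H(P|A\otimes D)+\eps$, and put $J=[-r,n+r)$. Let $Q$ be the diagonal partition at the site $0$. By (\ref{e2.5}) and (\ref{e2.6}),
$$
n(h(P)-H(P|A\otimes D)-\eps)\le I\Big(\bigvee_{j\in J}(P\vee Q)_j:A\Big)+|J|\,\chi(1\otimes K).
$$
Restricting $\lambda$ to the diagonal of $D$ gives a coupling for $(A,\alpha,\psi)$ with partition $P\vee Q$. So the inequality follows from Lemma~\ref{2.2} with $k=1$.

For the opposite inequality when $\chi=\psi\otimes\omega$, tensor a coupling for $\psi$ with the coupling which identifies the diagonal of $D$ with a Bernoulli shift. The latter has $h(Q)=\omega(K)$ and $H(Q|D)=0$.\endverif

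Finally we recall topological entropy \cite{V,Br}. Let $A\subset B(\H)$ be exact and $F\subset A$ finite. Let $rcp(F,\delta)$ be the least rank of a finite dimensional C$^*$-algebra $B$ admitting ucp maps $\rho\colon A\to B$ and $\psi\colon B\to B(\H)$ with $\|\psi\rho(x)-x\|<\delta$ for $x\in F$. Then
$$
ht(\alpha)=\sup_{F,\delta}\limsup_{n\to\infty}\frac1n\log rcp\Big(\bigcup_{j=0}^{n-1}\alpha^j(F),\delta\Big).
$$
The pressure satisfies $|P_\alpha(H)-ht(\alpha)|\le\|H\|$, and is infinite when $ht(\alpha)$ is.

\section{The variational principle}\label{3}

\begin{theorem}\label{3.1}
For every $\gamma>0$ there is an exact C$^*$-dynamical system $(A,\alpha)$, generated by the orbits of two self-adjoint operators and having a faithful invariant trace $\tau$, such that
\begin{list}{}{}
\item{\rm(i)} $(A,\alpha)$ is exponentially asymptotically abelian with rate $\gamma$;
\item{\rm(ii)} $h_\phi(\alpha)\le6\gamma+7$ for every invariant state $\phi$;
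\item{\rm(iii)} $ht(\alpha)=\infty$;
\item{\rm(iv)} $h_\tau(\alpha)\ge\gamma/5$.
\end{list}
Statements {\rm(ii)} and {\rm(iv)} hold for the CNT-entropy as well. In particular, the variational principle fails for every $H\in A_{sa}$.
\end{theorem}

We first describe the system. Put $\kappa=e^{-2\gamma}$. A {\it letter} is a pair $e=(i,a)\in\Z\times\{1,2\}$, and $i$ is its {\it site}. For letters $e,f$ at sites $i,j$ let
$$
q(e,f)=1-\kappa^{|i-j|}.
$$
Thus $q(e,f)=0$ if the sites coincide. Words of different lengths are declared orthogonal, and for words of the same length
$$
\langle w,w'\rangle=\sum_\pi\ \prod_{a<b,\ \pi(a)>\pi(b)}q(w_a,w_b),
$$
where $\pi$ runs over the permutations with $w'_{\pi(a)}=w_a$ for all $a$. On the words with sites in a finite set all the $q(e,f)$ are less than $1$, so this form is strictly positive \cite{BS}. Let $\F$ be the completion, $\Omega$ the empty word, and $\ell_ew=ew$. Then
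\begin{equation}\label{e3.1}
\ell_e^*\ell_f=\delta_{ef}1+q(e,f)\ell_f\ell_e^*.
\end{equation}
In particular $\ell_e$ is an isometry. Let $\A$ be the unital algebra generated by the operators $s_e=\ell_e+\ell_e^*$, let $A$ be its closure, and let $\alpha$ be the shift of sites.

For $J\subset\Z$ let $A_J$ and $\F(J)=\oplus_k\F_k(J)$ be the subalgebra and the subspace corresponding to the letters with sites in $J$, the index $k$ being the length. The vector $\Omega$ is cyclic and defines a trace $\tau$ \cite{BS}. Hence it is separating, and $A_J$ acts faithfully on $\F(J)$.

For a word $w$ of length $k$ and $S\subset\{1,\dots,k\}$, let $w_S$ be the corresponding subword, and put
$$
q(w,S)=\prod_{a<b,\ a\notin S,\ b\in S}q(w_a,w_b).
$$
By the definition of the inner product, the concatenation map $C_{m,p}\colon\F_m(J)\otimes\F_p(J)\to\F_{m+p}(J)$ has adjoint
\begin{equation}\label{e3.2}
C_{m,p}^*w=\sum_{|S|=m}q(w,S)\,w_S\otimes w_{S^c}.
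\end{equation}
Write $\ell(w)=\ell_{w_1}\cdots\ell_{w_k}$, and let $\tilde w$ be the reversed word. Reversal is isometric. The algebra $\A$ is spanned by the Wick products $W(w)$, which are determined by $W(w)\Omega=w$ and are given by \cite{K}
\begin{equation}\label{e3.3}
W(w)=\sum_Sq(w,S)\,\ell(w_S)\,\ell(\widetilde{w_{S^c}})^*.
\end{equation}

We need two standard families of ucp maps. Compression to $\F(J)$ gives the $\tau$-preserving conditional expectation $E_J\colon A\to A_J$, which annihilates $W(w)$ if $w$ has a letter outside $J$. For $t>0$ there is a ucp map $T_t\colon A\to A$ with $T_tW(w)=e^{-t|w|}W(w)$. To obtain it, add a copy $e'$ of each letter $e$ at the same site, and compress by the isometry of Fock spaces induced by $e\mapsto e^{-t}e+(1-e^{-2t})^{1/2}e'$. Both assertions follow from (\ref{e3.3}). The maps $T_tE_{[-r,r]}$ converge pointwise to the identity as $t\to0$ and $r\to\infty$.

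\begin{lemma}\label{3.2}
If $e,f$ have sites $i\ne j$ then $\|[s_e,s_f]\|\le5e^{-\gamma|i-j|}$. The algebra $A$ is exact.
\end{lemma}

\noindent{\it Proof.} Let $q=q(e,f)$. By (\ref{e3.1}), $\|[\ell_e^*,\ell_f]\|\le1-q$ and $\ell_f^*\ell_e^*\ell_f\ell_e=q1$. The last relation gives $\|[\ell_e,\ell_f]\|^2=2(1-q)$. Thus $\|[s_e,s_f]\|\le2\sqrt{2(1-q)}+2(1-q)\le5\sqrt{1-q}$.

For exactness we adapt the argument of Kennedy and Nica \cite{KN}. It suffices to treat $A_J$ for finite $J$. Let $q_J<1$ be the maximum of $q$ on $J$, write $\F_k=\F_k(J)$, and put $R_k=C_{k,1}$. By Bo\.zejko's inequality \cite{B1} there is $c>0$, depending only on $q_J$, such that $c\le R_k^*R_k\le c^{-1}$ for all $k$. So $W_k=R_k(R_k^*R_k)^{-1/2}$ is unitary.

Fix a letter $e$ with site in $J$, and let $\ell=\ell_e$. We have $\ell R_k=R_{k+1}(\ell\otimes1)$. By (\ref{e3.2}), the operator $R_{k+1}^*\ell-(\ell\otimes1)R_k^*$ maps a word $w$ of length $k+1$ to $\prod_aq(e,w_a)\,w\otimes e$. Words which are not rearrangements of each other are orthogonal, so this operator has norm at most $q_J^{k+1}$. Therefore $\ell\otimes1$ intertwines $R_k^*R_k$ and $R_{k+1}^*R_{k+1}$ up to $O(q_J^k)$. By holomorphic functional calculus the same is true of their inverse square roots, whence
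$$
\|\ell W_k-W_{k+1}(\ell\otimes1)\|=O(q_J^k).
$$
Define unitaries $U_k\colon\F_1^{\otimes k}\to\F_k$ by $U_0=1$ and $U_{k+1}=W_k(U_k\otimes1)$. Then $L_k=U_{k+1}^*\ell U_k$ satisfies $\|L_{k+1}-L_k\otimes1\|=O(q_J^k)$. So on the full Fock space over $\F_1$ the operator $\oplus_kL_k$ is the norm limit of the operators which equal $L_k$ in degrees $k<m$ and $L_m\otimes1$ in degrees $k\ge m$. These belong to the Cuntz-Toeplitz algebra. The unitaries $U_k$ do not depend on $e$, so $A_J$ embeds in that nuclear algebra.\endverif

The next lemma is the heart of the construction. It is here that we use that the decay is no faster than exponential.

\begin{lemma}\label{3.3}
Let $J$ be an interval of $n$ sites and $\Lambda=10/\kappa$. Then
$$
\|C_{m,p}\|^2\le(m+1)\Lambda^n\quad\hbox{for all }m,p.
$$
\end{lemma}

\noindent{\it Proof.} The norm of the positive operator $C_{m,p}C_{m,p}^*$ is its spectral radius. In the basis of words its matrix has nonnegative entries, and by (\ref{e3.2}) the column indexed by $w$ has sum $Z(w)=\sum_{|S|=m}q(w,S)$. It is thus enough to bound $Z(w)$.

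Fix $w$, let $J=\{1,\dots,n\}$, and let $N_i$ be the set of positions in $w$ of the letters with site $i$. If $q(w,S)\ne0$ then $S\cap N_i$ is an initial segment of $N_i$ for each $i$. So $S$ is determined by the numbers $c_i=|S\cap N_i|$. For $c=(c_1,\dots,c_i)$ let $g_i(c)$ be the product of those factors of $q(w,S)$ in which both letters have sites at most $i$. Put
$$
x_i(c)=\sum_{j\le i}\kappa^{i-j}c_j,\qquad B_i=\sup_{z\in\R}\ \sum_{c\,:\,z\le x_i(c)<z+1}g_i(c),
$$
so that $B_0=1$. We claim that $B_{i+1}\le\Lambda B_i$. Since $|S|=m$ implies $0\le x_n\le m$, this will prove the lemma.

Let $N_{i+1}=\{a_1<\dots<a_r\}$. Give each position in $N_j$, $j\le i$, the mass $\kappa^{i+1-j}$. Let $y_t$ be the total mass to the left of $a_t$, and set $y_0=-\infty$, $y_{r+1}=+\infty$. The mass of the positions belonging to $S$ is $x=\kappa x_i(c)$. Suppose $c_{i+1}=t$. Then $a_t\in S$, and the positions to its left which are not in $S$ have mass at least $y_t-x$. Similarly $a_{t+1}\notin S$, and the positions to its right which are in $S$ have mass at least $x-y_{t+1}$. As $1-u\le e^{-u}$, we get
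$$
g_{i+1}(c,t)\le g_i(c)\exp\big(-(y_t-x)_+-(x-y_{t+1})_+\big).
$$

Now require that $x_{i+1}=x+t$ lie in $[z,z+1)$. For fixed $t$ this confines $x_i(c)$ to an interval of length $1/\kappa$, which is covered by at most $2/\kappa$ unit intervals. With $f(t)=y_t+t-z-1$ it also gives $y_t-x\ge f(t)$ and $x-y_{t+1}\ge-f(t+1)$. Hence the sum defining $B_{i+1}$ is at most
$$
\frac2\kappa B_i\sum_{t=0}^r\exp\big(-f(t)_+-(-f(t+1))_+\big).
$$
The function $f$ increases by at least $1$ at each step. Let $t_0$ be the largest $t$ with $f(t)\le0$. For $d\ge0$ the terms with $t=t_0\pm(d+1)$ are at most $e^{-d}$. So the last sum is at most $1+2/(1-e^{-1})<5$, and the claim follows.\endverif

\begin{lemma}\label{3.4}
For each $t>0$ there is a constant $c_t$ such that, for every interval $J$ of $n$ sites,
$$
\|T_t(a)\|\le c_t\Lambda^{3n/2}\|a\Omega\|,\qquad a\in A_J.
$$
\end{lemma}

\noindent{\it Proof.} We follow the pattern of \cite{B2}. Let $\xi\in\F_k(J)$. By (\ref{e3.2}) and (\ref{e3.3}), $W(\xi)=\sum_{m=0}^kX_m$, where on $\F_{k-m+p}(J)$
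$$
X_m=C_{m,p}(\zeta_m\otimes1)C_{k-m,p}^*,
$$
and $X_m$ vanishes in degrees below $k-m$. Here $\zeta_m\colon\F_{k-m}(J)\to\F_m(J)$ is the operator obtained from the tensor $C_{m,k-m}^*\xi$ by reversing its second leg. Its Hilbert-Schmidt norm is $\|C_{m,k-m}^*\xi\|$. Each $X_m$ shifts degrees by a fixed amount, so three applications of Lemma~\ref{3.3} give
$$
\|W(\xi)\|\le(k+1)^{5/2}\Lambda^{3n/2}\|\xi\|.
$$
We may thus take $c_t=\sum_ke^{-tk}(k+1)^{5/2}$.\endverif

For the lower bounds we use the site $0$ more closely. The space $\F(\{0\})$ is an ordinary full Fock space, so $s_{(0,1)}$ and $s_{(0,2)}$ are free semicircular elements. Let $G$ be their distribution function. Then
$$
u=\exp(2\pi iG(s_{(0,1)})),\qquad v=\exp(2\pi iG(s_{(0,2)}))
$$
are free Haar unitaries, and they generate a copy of $C^*_r({\mathbb F}_2)$. The Fourier transform of the semicircle density $G'$ is $O(|t|^{-3/2})$, hence integrable. Therefore $\|[G(s),y]\|\le{\rm const}\,\|[s,y]\|$ for self-adjoint $s$. By Lemma~\ref{3.2},
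\begin{equation}\label{e3.4}
\|[\alpha^d(z),z']\|=O(e^{-\gamma|d|})\quad\hbox{for }z,z'\in\{u,u^*,v,v^*\}.
\end{equation}

\begin{lemma}\label{3.5}
Let $a_1,\dots,a_N,b_1,\dots,b_N$ be the canonical generators of $C^*_r({\mathbb F}_{2N})$, and let
$$
p_g=\frac1N\sum_{h,h'}a_gb_hb_{h'}^*a_g^*\otimes e_{hh'}\in C^*_r({\mathbb F}_{2N})\otimes M_N(\C).
$$
Then the $p_g$ are projections and $\sum_{g=1}^Np_g\le9$.
\end{lemma}

\noindent{\it Proof.} We have $p_g=v_gv_g^*$ for the isometry $v_g=N^{-1/2}\sum_ha_gb_h\otimes e_h$. So $\sum_gp_g=N^{-1}XX^*$, where $X$ is the matrix with entry $a_gb_h$ in row $h$ and column $g$.

In the regular representation write each generator $z$ as $L_z+R_z$. Here $R_z$ is its restriction to the reduced words beginning with $z^{-1}$, and $L_z$ has range in the words beginning with $z$. The $L_z$ have orthogonal ranges, the $R_z$ have orthogonal initial spaces, and $R_{a_g}L_{b_h}=0$. Thus $X=X_1+X_2+X_3$, with entries $L_{a_g}L_{b_h}$, $R_{a_g}R_{b_h}$ and $L_{a_g}R_{b_h}$ respectively. The matrices $X_1^*X_1$, $X_2X_2^*$ and $X_3^*X_3$ are diagonal and bounded by $N$. Hence $\|X\|\le3\sqrt N$.\endverif

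\noindent{\it Proof of Theorem~\ref{3.1}.} Exactness and (i) follow from Lemma~\ref{3.2}.

(ii) Take a coupling for $\phi$, and $\eps>0$. Choose $t$ and $r$ with $H(P|T_tE_{[-r,r]})\le H(P|A)+\eps$. Let $J=[-r,n+r)$ and $\theta=T_t|_{A_J}$. For $0\le j<n$ the map $\alpha^jT_tE_{[-r,r]}$ factors through $\theta$, so (\ref{e2.5}) applies to $\theta$.

If $\psi$ is any state on $A$, then by Lemma~\ref{3.4} the state $\psi\circ\theta$ has a density $d$ with respect to $\tau$, with $\tau(d^2)\le c_t^2\Lambda^{3|J|}$. By Jensen's inequality
$$
S(\psi\circ\theta,\tau)=\tau(d\log d)\le\log\tau(d^2).
$$
So (\ref{e2.5}) and (\ref{e2.3}) give
$$
n(h(P)-H(P|A)-\eps)\le2\log c_t+3(n+2r)\log\Lambda.
$$
Let $n\to\infty$ and then $\eps\to0$. We get $h_\phi(\alpha)\le3\log\Lambda<6\gamma+7$.

(iii) Fix $m\ge3$ and put $N=2^{m-2}$. Let $z$ run over the $2N$ words of length $m$ in the letters $u,v$ which end in $v$. The elements $zuz^{-1}$ generate a free group freely. Call them $a_1,\dots,a_N,b_1,\dots,b_N$, and form the projections $p_g$ of Lemma~\ref{3.5}. By (\ref{e3.4}), the commutator of any of these unitaries with the $d$-th translate of any other has norm $O(m^2e^{-\gamma|d|})$.

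Let $w,k\in\N$, and let a superscript $(j)$ denote translation by $jw$. On $\F\otimes(\C^N)^{\otimes k}$ let $p_g^{(j)}$ use the $j$-th copy of $\C^N$, $0\le j<k$. For ${\bf g}\in\{1,\dots,N\}^k$ define a unit vector
$$
\xi_{\bf g}=N^{-k/2}\sum_{\bf h}a^{(0)}_{g_0}\cdots a^{(k-1)}_{g_{k-1}}\,b^{(0)}_{h_0}\cdots b^{(k-1)}_{h_{k-1}}\Omega\otimes e_{h_0}\otimes\dots\otimes e_{h_{k-1}}.
$$
It arises from $\Omega$ by applying $k$ isometries $N^{-1/2}\sum_hb_h^{(i)}\otimes e_h$ and then $k$ unitaries. Move $p_{g_j}^{(j)}$ to the right through these factors. At $a^{(j)}_{g_j}$ it turns into the range projection of the $j$-th isometry. The factors with index $i\ne j$ contribute errors $O(m^2e^{-\gamma w|i-j|})$, with no dependence on $N$, since the norm of a column $N^{-1/2}\sum_hx_h\otimes e_h$ is at most $\max_h\|x_h\|$. So we can choose $w=O(\log m)$, independently of $k$, such that
$$
\|(1-p^{(j)}_{g_j})\xi_{\bf g}\|\le\tfrac12\quad\hbox{for all }j\hbox{ and }{\bf g}.
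$$

Let $F$ be the set of unitaries $a_gb_hb_{h'}^*a_g^*$. Suppose $(\rho,\psi,B)$ approximates $\bigcup_{i<kw}\alpha^i(F)$ within $1/4$. Put $Z=M_N(\C)^{\otimes k}$, and let $\sigma_{\bf g}$ be the composition of the vector state of $\xi_{\bf g}$ with $\psi\otimes\id$. This is a state on $B\otimes Z$. The operators $(\rho\otimes\id)(p_g^{(j)})/9$, $1\le g\le N$, are positive with sum at most $1$, so they form part of a measurement. Since $\|(\psi\rho\otimes\id)(p_g^{(j)})-p_g^{(j)}\|\le1/4$, this measurement returns $g_j$ in the state $\sigma_{\bf g}$ with probability at least $(3/4-1/4)/9=1/18$. Give ${\bf g}$ the uniform distribution. By (\ref{e2.4}) and Fano's inequality,
$$
I({\bf g}:B\otimes Z)\ge\sum_jI(g_j:B\otimes Z)\ge k\Big(\frac1{18}\log N-\log2\Big).
$$

On the other hand, the vectors $\xi_{\bf g}$ differ by unitaries acting on $\F$ alone, so all the $\sigma_{\bf g}$ have the same restriction to $Z$. By subadditivity and the Araki-Lieb inequality, the von Neumann entropy of any state on $B\otimes Z$ is within $\log\rank B$ of the entropy of its restriction to $Z$. Hence $I({\bf g}:B\otimes Z)\le2\log\rank B$. We conclude that
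$$
ht(\alpha)\ge\frac1{2w}\Big(\frac{m-2}{18}-1\Big)\log2 ,
$$
and the right side tends to infinity with $m$.

(iv) Let $w$ be large and $M=\lfloor e^{\gamma w/5}\rfloor$. Choose a real $g\in C_c^\infty(-1,1)$ with $\sum_{y\in\Z}g(x-y)^2=1$. For $y\in\Z/M\Z$ let $f_y(e^{2\pi ix})$ be the periodization of $g(Mx-y)$, and put $k_{j,y}=\alpha^{jw}(f_y(u))$. The Fourier coefficients satisfy $\sum_l|l\hat f_y(l)|=O(M)$. So by (\ref{e3.4}), for $i\ne j$,
$$
\|[k_{i,y},k_{j,y'}]\|=O(M^2e^{-\gamma w|i-j|}).
$$

Decompose $\tau$ into the functionals
$$
z\mapsto\tau(k_{1,y_1}\cdots k_{n,y_n}\,z\,k_{n,y_n}\cdots k_{1,y_1}).
$$
Applying the expectations $E_J$ we see that the indices $Y_1,\dots,Y_n$ are independent and uniform. Let $Y_j'$ be the outcome of the measurement $\{k_{j,y}^2\}_y$. In the joint law of $(Y_j,Y_j')$ the summations over $y_i$, $i<j$, have no effect, as $\tau$ is a trace. Those over $y_i$, $i>j$, change $k_{j,y'}^2$ by $O(M^3e^{-\gamma w})$ in total. So this law is within $O(M^4e^{-\gamma w})=o(1)$, in total variation, of $\tau(k_{j,y}^2k_{j,y'}^2)$. The latter is supported on $|y-y'|\le1$. Thus $H(Y_j|Y_j')=o(\log M)$ as $w\to\infty$, uniformly in $j$ and $n$.

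By the definition of CNT-entropy, the ucp map $\C^M\to A$ given by $\{k_{0,y}^2\}_y$ has entropy at least $(1-o(1))\log M$ for $\alpha^w$. Hence its entropy for $\alpha$ is at least $(1-o(1))w^{-1}\log M$, which tends to $\gamma/5$.\endverif

\section{KMS-states}\label{4}

In this section $(A,\alpha)$ is asymptotically abelian with finite moment, and $\sup_\psi h_\psi(\alpha)<\infty$. Let $H\in\A_{sa}$. We call $\phi$ a {\it limit equilibrium state at $H$} if it is the weak$^*$ limit of a net of invariant states $\phi_\nu$ with
$$
h_{\phi_\nu}(\alpha)-\phi_\nu(H)\to\sup_\psi(h_\psi(\alpha)-\psi(H)).
$$
Such states exist by compactness. When $A$ is nuclear and $ht(\alpha)<\infty$, they include the equilibrium states of \cite{NS}, by \cite[Proposition~2.2]{NS}. So the following theorem contains \cite[Theorem~4.1]{NS}.

\begin{theorem}\label{4.1}
Let $(A,\alpha)$ be exponentially asymptotically abelian with $\sup_\psi h_\psi(\alpha)<\infty$, and let $H\in\A_{sa}$. Then the closure of $i\delta_H$ generates a one-parameter automorphism group $\sigma^H$. For $\beta\in\R$, every limit equilibrium state at $\beta H$ is a $(\sigma^H,\beta)$-KMS state.
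\end{theorem}

Exponential decay is only needed to construct the group. The rest is a special case of the next result.

\begin{theorem}\label{4.2}
Let $(A,\alpha)$ be asymptotically abelian with finite moment, with $\sup_\psi h_\psi(\alpha)<\infty$. Let $\phi$ be a limit equilibrium state at $H\in\A_{sa}$. Then $\phi\circ\delta_H=0$, and for $x\in\A$, $s\in\R$,
\begin{equation}\label{e4.1}
\phi(x^*\delta_H(x))+e^s\phi(x\delta_H(x^*))\ge s\big(\phi(x^*x)-e^s\phi(xx^*)\big).
\end{equation}
If the closure of $i\delta_H$ generates a one-parameter group, then $\phi$ is a KMS-state for it at inverse temperature $1$. In particular, if $H=0$ then $\phi$ is a trace.
\end{theorem}

Let $D$, $\omega$ and $K$ be as in Proposition~\ref{2.3}. Put $\tilde A=A\otimes D$, $\tilde\alpha=\alpha\otimes\vartheta$ and $\tilde\psi=\psi\otimes\omega$. The system $(\tilde A,\tilde\alpha)$ has finite moment on the algebra $\tilde\A$ spanned by the $\A\otimes D_J$ with $J$ finite. We write $y_j=\tilde\alpha^j(y)$ for $y\in\tilde A$. Let $G=H\otimes1+1\otimes K$.

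Fix a self-adjoint $V\in\A\otimes D_{\{0\}}$ and $t\in\R$, and let $U=e^{itV}$. Set
$$
Y_t=\sum_{j\in\Z}(UG_jU^*-G_j)=-it\,\delta_G(V)+\frac{t^2}2[V,\delta_G(V)]+O(|t|^3).
$$
Let ${\cal S}_t(\psi)$ be the set of states $\tilde\psi\circ\Ad(U_{j_1}\cdots U_{j_p})$ with $p\ge0$ and $j_1<\dots<j_p<0$. We shall repeatedly use that a product of unitaries moves an operator by at most the sum of the norms of its commutators with the factors.

\begin{lemma}\label{4.3}
For every invariant state $\psi$ and $\eps>0$ there is an invariant state $\psi'$ with
$$
h_{\psi'}(\alpha)-\psi'(H)\ge h_\psi(\alpha)-\psi(H)-\frac12\sup_{\chi\in{\cal S}_t(\psi)}\chi(Y_t)-2\eps .
$$
\end{lemma}

\noindent{\it Proof.} We apply $U$ at half of the sites, in long blocks separated by long gaps. The gaps make the operation locally reversible, so that it loses no entropy.

By Proposition~\ref{2.3} there is a coupling $(C,T,\lambda,P)$ for $(\tilde A,\tilde\alpha,\tilde\psi)$ with
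$$
h(P)-H_\lambda(P|\tilde A)>h_\psi(\alpha)+\omega(K)-\eps.
$$
Let $\Theta=\tilde\alpha\otimes T$. For an even number $L$ put
$$
W^{(m)}=U_{2Lm}U_{2Lm+1}\cdots U_{2Lm+L-1},\qquad W=W^{(0)}\cdots W^{(N-1)}.
$$
Let $\lambda'$ be a weak$^*$ limit point, as $N\to\infty$, of the states
$$
\frac1N\sum_{m=0}^{N-1}\lambda\circ\Ad W\circ\Theta^{2Lm}.
$$
Then $\lambda'$ is $\Theta^{2L}$-invariant and agrees with $\lambda$ on $C$. Let $\bar\chi$ be the average of the $2L$ translates of $\lambda'|_{\tilde A}$, and put $\psi'=\bar\chi|_A$.

Let $y\in\tilde\A$, $0\le m<N$ and $-L/2\le j<3L/2$. The sites in the blocks other than the $m$-th are at distance more than $L/2$ from $2Lm+j$, and at distance more than $L$ from the $m$-th block. Hence
$$
\big\|\Ad W\big(W^{(m)*}y_{2Lm+j}W^{(m)}\big)-y_{2Lm+j}\big\|
\le\sum_{|d|>L/2}\|[U_d,y]\|+2\|y\|L\sum_{|d|>L}\|[U_d,U]\|.
$$
By the finite moment condition the right side tends to zero as $L\to\infty$. So the states $\lambda'\circ\Ad W^{(0)*}\circ\Theta^j$ converge weakly$^*$ to $\lambda$, uniformly in $j$. Conditional entropy is upper semicontinuous and is unchanged by automorphisms of $\tilde A$. Thus for large $L$
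$$
H_{\lambda'}(P_j|\tilde A)\le H_\lambda(P|\tilde A)+\eps,\qquad -L/2\le j<3L/2.
$$
Fix such an $L$. Apply Lemma~\ref{2.2} with $k=2L$ to $\lambda'$ and the join of these $P_j$. Using (\ref{e2.4}) and then Proposition~\ref{2.3}, we get
\begin{equation}\label{e4.2}
h_\psi(\alpha)+\omega(K)-2\eps\le h_{\bar\chi}(\tilde\alpha)\le h_{\psi'}(\alpha)+\bar\chi(1\otimes K).
\end{equation}

It remains to compute the energy. The number $\bar\chi(G)-\tilde\psi(G)$ is a limit point of
$$
\frac1{2LN}\sum_{i=0}^{2LN-1}\tilde\psi(WG_iW^*-G_i).
$$
Extending the sum to all $i\in\Z$ changes it by an amount bounded in $N$. Let $W_{<j}$ be the product of the factors of $W$ which precede $U_j$. By telescoping, the extended sum equals
$$
\sum_j\tilde\psi\big(W_{<j}\,\tilde\alpha^j(Y_t)\,W_{<j}^*\big),
$$
where $j$ runs over the $LN$ sites of the blocks. Each term is $\chi(Y_t)$ for some $\chi\in{\cal S}_t(\psi)$. So $\bar\chi(G)-\tilde\psi(G)\le\frac12\sup\chi(Y_t)$. Together with (\ref{e4.2}) this proves the lemma.\endverif

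\noindent{\it Proof of Theorem~\ref{4.2}.} Let $\phi_\nu\to\phi$ be a maximizing net. By Lemma~\ref{4.3}, for each $t$,
\begin{equation}\label{e4.3}
\liminf_\nu\ \sup_{\chi\in{\cal S}_t(\phi_\nu)}\chi(Y_t)\ge0.
\end{equation}
For $y\in\tilde\A$ and $\chi\in{\cal S}_t(\psi)$ we have $|\chi(y)-\tilde\psi(y)|\le|t|\sum_j\|[V_j,y]\|$. So for every $y\in\tilde A$ we have $\chi(y)-\tilde\psi(y)\to0$ as $t\to0$, uniformly in $\psi$ and $\chi$.

First take $V=x\otimes1$ with $x=x^*$. Then (\ref{e4.3}) gives $0\le-it\phi(\delta_H(x))+o(t)$ for both signs of $t$. Hence $\phi\circ\delta_H=0$. It follows that $\phi(x^*\delta_H(x))$ is real for all $x\in\A$.

Next choose $p_0/p_1=e^s$ and $V=x\otimes e_{01}+x^*\otimes e_{10}$. Then
$$
\delta_G(V)=(\delta_H(x)-sx)\otimes e_{01}+(\delta_H(x^*)+sx^*)\otimes e_{10}.
$$
The unitaries $U_j$, $j<0$, lie in $A\otimes D_{(-\infty,0)}$. So on $A\otimes D_{\{0\}}$ each $\chi\in{\cal S}_t(\psi)$ has the form $\chi|_A\otimes\omega$, and $\chi(\delta_G(V))=0$. Dividing (\ref{e4.3}) by $t^2$ and letting $t\to0$ we obtain
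$$
0\le\tfrac12\tilde\phi([V,\delta_G(V)])=p_0\,\phi\big(x(\delta_H(x^*)+sx^*)\big)+p_1\,\phi\big(x^*(\delta_H(x)-sx)\big).
$$
This is (\ref{e4.1}).

Suppose now that the closure of $i\delta_H$ generates a group $\sigma$. Then $\phi$ is $\sigma$-invariant, and (\ref{e4.1}) extends to the domain of the generator. Let $\cal L$ be the self-adjoint operator implementing $\sigma$ in the GNS-representation, with cyclic vector $\xi$. For $x\in A$ let $\mu$ be the spectral measure of $\cal L$ in $x\xi$, and $\nu$ that of $-\cal L$ in $x^*\xi$. For $f\in C_c^\infty(\R)$ let $x_f$ be the integral of $\sigma_t(x)$ against the function for which $x_f\xi=f({\cal L})x\xi$. The two measures of $x_f$ are $|f|^2\mu$ and $|f|^2\nu$. So (\ref{e4.1}) for $x_f$ reads
$$
\int|f(E)|^2(E-s)\,\big(d\mu(E)-e^sd\nu(E)\big)\ge0.
$$
Thus $\mu\ge e^s\nu$ on $(s,\infty)$ and $\mu\le e^s\nu$ on $(-\infty,s)$, for every $s$. Therefore $d\mu=e^Ed\nu$, which is the KMS-condition \cite[Proposition~5.3.14]{BR}. For $H=0$ the group is trivial, and the condition says that $\phi$ is a trace.\endverif

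To construct the dynamics we need a variant of the estimate of Lieb and Robinson \cite{LiR}. The usual version does not apply, since we have no control of iterated commutators. For finite $I\subset\Z$ let $\sigma^I_t=\Ad\exp(it\sum_{j\in I}H_j)$, where $H_j=\alpha^j(H)$.

\begin{lemma}\label{4.4}
Suppose $(A,\alpha)$ is exponentially asymptotically abelian, $y\in\A$ and $t_1>0$. There are $M,c>0$ such that
$$
\|[H_j,\sigma^I_t(y)]\|\le Me^{-c\sqrt{|j|}}\quad\hbox{for all }j,\ I\hbox{ and }|t|\le t_1.
$$
\end{lemma}

\noindent{\it Proof.} We may assume $H\ne0$. Let $v=6\|H\|$ and $t_0=\gamma/(2v)$. Suppose $y\in A$ satisfies $\|y\|\le1$ and $\|[H_j,y]\|\le Me^{-c\sqrt{|j|}}$. We show that $\sigma^I_t(y)$ satisfies an estimate of the same form for $|t|\le t_0$, with constants depending only on $M$, $c$ and $H$. The lemma then follows by iteration. By symmetry take $t\ge0$.

Write $z(t)=\sigma^I_{-t}(z)$. For $r\in\N$ let $H'$ be the sum of the $H_k$ with $k\in I$ and $|k-j|\le r$. By the Jacobi identity, $F(t)=[H_j(t),y]$ satisfies
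$$
F'(t)=-i[H'(t),F(t)]+i[H_j(t),[H'(t),y]]+O(e^{-\gamma r}).
$$
The first term on the right does not affect the norm of $F$. So the functions $g_m(t)=\sup_{|j|\ge m}\|[H_j,\sigma_t^I(y)]\|$ satisfy
$$
g_m(t)\le g_m(0)+C_1e^{-\gamma r}+vr\int_0^tg_{m-r}(s)\,ds,\qquad 0\le t\le t_0,
$$
with $C_1$ depending only on $H$. Iterating $p$ times, where $pr\le m/2$, we get
$$
g_m(t)\le\big(g_{m/2}(0)+C_1e^{-\gamma r}\big)e^{\gamma r/2}+2\|H\|\frac{(\gamma r/2)^p}{p!}.
$$
Take $r=\lfloor\eta\sqrt m\rfloor$ and $p=\lfloor\sqrt m/(2\eta)\rfloor$. If $\eta$ is small in terms of $c$ and $\gamma$, each term is $O(e^{-c'\sqrt m})$ for some $c'>0$.\endverif

\noindent{\it Proof of Theorem~\ref{4.1}.} For $y\in\A$ and $I\subset I'$,
$$
\|\sigma^{I'}_t(y)-\sigma^I_t(y)\|\le|t|\sup_{|s|\le|t|}\sum_{j\notin I}\|[H_j,\sigma_s^I(y)]\|.
$$
By Lemma~\ref{4.4} the groups $\sigma^I$ converge pointwise, locally uniformly in $t$, to a strongly continuous group $\sigma^H$ as $I\uparrow\Z$. Its generator extends $i\delta_H$.

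The norm $\|z\|+\sum_j\|[H_j,z]\|$ on $\A$ is submultiplicative and dominates the graph norm of $\delta_H$. So the exponential series shows that $\sigma^I_t(y)$ is in the domain of the closure $\bar\delta_H$, and
$$
\bar\delta_H(\sigma^I_t(y))=\sigma^I_t\Big(\sum_{j\in I}[H_j,y]\Big)+\sum_{j\notin I}[H_j,\sigma^I_t(y)]\to\sigma^H_t(\delta_H(y)).
$$
Thus the domain of $\bar\delta_H$ contains the span of $\bigcup_t\sigma^H_t(\A)$. This span is dense and invariant, hence a core for the generator. So the generator is $i\bar\delta_H$. It remains to apply Theorem~\ref{4.2} to $\beta H$.\endverif

\section{Examples}\label{5}

Since limit equilibrium states always exist, finiteness of the entropy restricts the algebra.

\begin{corollary}\label{5.1}
Let $(A,\alpha)$ be asymptotically abelian with finite moment. If $A$ has no tracial state then $\sup_\phi h_\phi(\alpha)=\infty$. In particular, every such automorphism of a unital Kirchberg algebra has infinite topological entropy.
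\end{corollary}

\noindent{\it Proof.} Otherwise Theorem~\ref{4.2} with $H=0$ would produce a trace. For nuclear algebras $h_\phi(\alpha)\le ht(\alpha)$ by \cite{V}.\endverif

\begin{example}\rm
Let $I$ be an open arc of the circle, $U$ multiplication by $z$ on $L^2(I)$, and $\alpha$ the corresponding Bogoliubov automorphism of the even CAR-algebra. Let $\A$ consist of the even polynomials in the operators $a(f)$, $a(f)^*$ with $f\in C_c^\infty(I)$. The commutators are controlled by the Fourier coefficients $(U^nf,g)$, so they decay faster than any power. The system embeds in the shift of the CAR-algebra over $\ell^2(\Z)$, so $ht(\alpha)\le\log2$.

Theorem~\ref{4.2} therefore applies, and every state of maximal entropy is a trace. For $H=a(f)^*a(f)$ the derivation $\delta_H$ is quasi-free, given by multiplication by $|f|^2$. The associated group leaves $\A$ invariant, so $\A$ is a core and the equilibrium states are KMS-states. For the Bogoliubov automorphisms with singular spectrum in \cite[Section~5]{NS} there are non-tracial states of maximal entropy. So some rate of decay is necessary in Theorem~\ref{4.2}.
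\end{example}

\begin{example}\rm
The system of Theorem~\ref{3.1} satisfies the hypotheses of Theorem~\ref{4.1}. Thus for every self-adjoint polynomial $H$ in the $s_e$ there is a time evolution, limit equilibrium states exist at all temperatures, and they are KMS-states. Yet the pressure is identically infinite.

This system cannot be made nuclear by enlarging it. Indeed, suppose it embeds unitally in a nuclear system which is asymptotically abelian with finite moment. A trace on a nuclear algebra is amenable, and its restriction to $C^*(u,v)\cong C^*_r({\mathbb F}_2)$ would be amenable too, which is impossible. So by Corollary~\ref{5.1} the entropies of the invariant states of the larger system are unbounded.
\end{example}

\begin{thebibliography}{ENTS}

\bibitem[BW]{BW} Bennett C.H., Wiesner S.J., {\it Communication via one- and two-particle operators on Einstein-Podolsky-Rosen states}, Phys. Rev. Lett. {\bf 69} (1992), 2881--2884.

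\bibitem[B1]{B1} Bo\.zejko M., {\it Completely positive maps on Coxeter groups and the ultracontractivity of the $q$-Ornstein-Uhlenbeck semigroup}, Banach Center Publ. {\bf 43} (1998), 87--93.

\bibitem[B2]{B2} Bo\.zejko M., {\it Ultracontractivity and strong Sobolev inequality for $q$-Ornstein-Uhlenbeck semigroup $(-1<q<1)$}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. {\bf 2} (1999), 203--220.

\bibitem[BS]{BS} Bo\.zejko M., Speicher R., {\it Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces}, Math. Ann. {\bf 300} (1994), 97--120.

\bibitem[BR]{BR} Bratteli O., Robinson D.W., {\it Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem[Br]{Br} Brown N.P., {\it Topological entropy in exact C$^*$-algebras}, Math. Ann. {\bf 314} (1999), 347--367.

\bibitem[dC]{dC} de Canni\`ere J., {\it A spectral characterization of KMS states}, Commun. Math. Phys. {\bf 84} (1982), 187--205.

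\bibitem[CY]{CY} Collins B., Youn S.-G., {\it Additivity violation of the regularized minimum output entropy}, Doc. Math. {\bf 27} (2022).

\bibitem[CNT]{CNT} Connes A., Narnhofer H., Thirring W., {\it Dynamical entropy of C$^*$-algebras and von Neumann algebras}, Commun. Math. Phys. {\bf 112} (1987), 691--719.

\bibitem[ENTS]{ENTS} Emch G.G., Narnhofer H., Thirring W., Sewell G.L., {\it Anosov actions on noncommutative algebras}, J. Math. Phys. {\bf 35} (1994), 5582--5599.

\bibitem[H]{H} Haagerup U., {\it An example of a non nuclear C$^*$-algebra, which has the metric approximation property}, Invent. Math. {\bf 50} (1979), 279--293.

\bibitem[KN]{KN} Kennedy M., Nica A., {\it Exactness of the Fock space representation of the $q$-commutation relations}, Commun. Math. Phys. {\bf 308} (2011), 115--132.

\bibitem[KP]{KP} Kerr D., Pinzari C., {\it Noncommutative pressure and the variational principle in Cuntz-Krieger-type C$^*$-algebras}, J. Funct. Anal. {\bf 188} (2002), 156--215.

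\bibitem[K]{K} Kr\'olak I., {\it Wick product for commutation relations connected with Yang-Baxter operators and new constructions of factors}, Commun. Math. Phys. {\bf 210} (2000), 685--701.

\bibitem[LR]{LR} Lanford O.E., Robinson D.W., {\it Statistical mechanics of quantum spin systems III}, Commun. Math. Phys. {\bf 9} (1968), 327--338.

\bibitem[LiR]{LiR} Lieb E.H., Robinson D.W., {\it The finite group velocity of quantum spin systems}, Commun. Math. Phys. {\bf 28} (1972), 251--257.

\bibitem[M]{M} Moriya H., {\it Variational principle and the dynamical entropy of space translation}, Rev. Math. Phys. {\bf 11} (1999), 1315--1328.

\bibitem[N]{N} Narnhofer H., {\it Free energy and the dynamical entropy of space translations}, Rep. Math. Phys. {\bf 25} (1988), 345--356.

\bibitem[NST]{NST} Narnhofer H., St{\o}rmer E., Thirring W., {\it C$^*$-dynamical systems for which the tensor product formula for entropy fails}, Ergodic Theory Dynam. Systems {\bf 15} (1995), 961--968.

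\bibitem[Na]{Na} Nayak A., {\it Optimal lower bounds for quantum automata and random access codes}, Proc. 40th IEEE Symposium on Foundations of Computer Science (1999), 369--376.

\bibitem[NS]{NS} Neshveyev S., St{\o}rmer E., {\it The variational principle for a class of asymptotically abelian C$^*$-algebras}, Commun. Math. Phys. {\bf 215} (2000), 177--196.

\bibitem[NS2]{NS2} Neshveyev S., St{\o}rmer E., {\it Dynamical Entropy in Operator Algebras}, Springer, 2006.

\bibitem[OP]{OP} Ohya M., Petz D., {\it Quantum Entropy and Its Use}, Springer, 1993.

\bibitem[PW]{PW} Pusz W., Woronowicz S.L., {\it Passive states and KMS states for general quantum systems}, Commun. Math. Phys. {\bf 58} (1978), 273--290.

\bibitem[ST]{ST} Sauvageot J.-L., Thouvenot J.-P., {\it Une nouvelle d\'efinition de l'entropie dynamique des syst\`emes non commutatifs}, Commun. Math. Phys. {\bf 145} (1992), 411--423.

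\bibitem[V]{V} Voiculescu D., {\it Dynamical approximation entropies and topological entropy in operator algebras}, Commun. Math. Phys. {\bf 170} (1995), 249--281.

\end{thebibliography}

\end{document}
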